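\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[mathscr]{euscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\mb}[1]{{\mathbf #1}}
\newcommand{\mf}[1]{{\mathfrak #1}}
\newcommand{\bb}[1]{{\mathbb #1}}
\newcommand{\ms}[1]{{\mathscr #1}}

\title[A short proof of the full $\Gamma$-expansion]
{A short proof of the full $\Gamma$-expansion of the level two rate
functional of reversible Markov chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a sequence of reversible Markov chains on finite subsets of a
compact space, with level two large deviations rate functionals
$\ms I_n$. Landim, Misturini and Sau showed that a hierarchy of
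metastable time-scales $\theta^{(p)}_n$ gives rise to a
$\Gamma$-expansion
$\ms I_n = \ms I^{(0)} + \sum_{p} (1/\theta^{(p)}_n)\, \ms I^{(p)}$.
We give a short and self-contained proof of this theorem. Both halves
of the $\Gamma$-convergence come from one inequality, which bounds
$\ms I_n(\mu)$ from below by a continuous function of the flow that
$\mu$ induces between the wells, and from its case of equality. The
proof covers the two versions of the theorem at once, and shows that
two of the original hypotheses can be dropped.
\end{abstract}

\keywords{Metastability, $\Gamma$-convergence, Donsker--Varadhan
functional, reversible Markov chains}
\subjclass[2020]{Primary 60F10; 60J27; 60J45}

\maketitle

\section{Introduction}
\label{sec0}

A metastable Markov chain $X^{(n)}_t$ moves among its wells on several
well separated time-scales
$\theta^{(1)}_n, \dots, \theta^{(\mf q)}_n$. These scales can be read
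from the Donsker--Varadhan functional $\ms I_n$ of the chain
\cite{dv75}, through an expansion
\begin{equation}
\label{exp}
\ms I_n \;=\; \ms I^{(0)} \;+\; \sum_{p=1}^{\mf q}
\frac{1}{\theta^{(p)}_n}\, \ms I^{(p)}
\end{equation}
in the sense of $\Gamma$-convergence. Such expansions were obtained in
\cite{GM17} for reversible diffusions and in \cite{bgl,l23} for chains
on a fixed finite set. Landim, Misturini and Sau \cite{lms} proved
\eqref{exp} for reversible chains on growing state spaces. Their main
assumptions are that the mean jump rates between wells, introduced in
\cite{bl}, converge, and that each well satisfies a Poincar\'e-type
inequality.

The purpose of this article is to give a simpler proof of their
theorem. The original one takes up Sections 3--5 of \cite{lms} and
quotes eight results from the appendices of \cite{bgl,l23}. Ours
consists of four elementary lemmas and an induction on $p$, and quotes
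no result from these papers. There are three simplifications.

First, the rate functional of a finite chain is a continuous function
of the products $\omega_j\, r(j,k)$ of the weights and the rates, also
where some of these vanish. We may therefore pass to the limit without
computing the limiting functional, and without splitting the reduced
chain into communicating classes as in \cite[Proposition 3.7]{lms}.

Second, we prove the \emph{$\Gamma$-limsup} before the
\emph{$\Gamma$-liminf}. The recovery sequence is explicit, and the
$\Gamma$-convergence at the preceding scale is enough to identify its
limit. This requires neither tilted dynamics nor any knowledge of the
stationary state. In fact, the asymptotics of the stationary state, to
which \cite[3.1--3.6]{lms} are devoted, come out as a by-product to
the extent that we need them.

Third, the Poincar\'e-type hypothesis and the triangle inequality show
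that a measure of small energy has an almost constant density on each
well, in the uniform norm. This replaces the estimates of
\cite[Section 4]{lms}.

Several ingredients are not new. Harmonic extensions serve as test
functions for the \emph{$\Gamma$-liminf} in \cite{bgl} and
\cite[Lemma 5.2]{lms}. Their squares serve as recovery densities in
\cite[Lemma 5.7]{lms}, under the additional assumption that the wells
have comparable masses. Compactness is used in \cite[Lemma 5.4]{lms}
to keep the mass of a recovery sequence inside the wells. The
continuity mentioned above is a special case of a classical fact on
convex functions \cite[Theorem 10.2]{rock}, and appears for
irreducible rates in \cite[Proposition 5.9]{ks}. Lemma \ref{l-zero}
below is essentially \cite[Lemma 5.1]{l23}. We prove all that we use.

Later works treat zero-range processes \cite{choi} and diffusions
\cite{llm,lm26,kimseo}. The closest to our subject are the general
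arguments of Choi \cite{choi} and of Kim and Seo \cite{kimseo}. They
start from a different hypothesis, the convergence of resolvents, and
take stationary states of tilted dynamics as recovery measures. The
first relies on the irreducibility of the reduced chain. The second,
which covers non-reversible processes, works on each communicating
class separately and concludes by convexity. Here, reversibility lets
us write down the recovery sequence for every limit measure by a
single formula.

\section{Setting and main result}
\label{sec1}

We keep the notation of \cite{lms} as far as possible, and refer to
the statements of that paper by their numbers in the arXiv version.

\subsection{Setting}

Let $\Xi$ be a compact metric space and $\Xi_n$, $n\ge 1$, finite
subsets of $\Xi$. (In \cite{lms}, $\Xi$ is the torus or the closure of
a bounded open set of $\bb R^d$, and $\Xi_n = \Xi\cap n^{-1}\bb Z^d$.)
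We write $\ms P(\Omega)$ for the probability measures on $\Omega$,
with the weak topology. Thus $\ms P(\Xi)$ is compact and contains
$\ms P(\Xi_n)$.

On $\Xi_n$ we are given an irreducible continuous-time Markov chain
$X^{(n)}_t$, reversible with respect to $\pi_n\in\ms P(\Xi_n)$. Its
jump rates are $R_n(x,y)$, with $R_n(x,x)=0$, and its generator is
$(\ms L_n u)(x) = \sum_y R_n(x,y)\,[u(y)-u(x)]$. The symbols
$\mb P_{\! x}$, $\mb E_x$ refer to the chain started at $x$. We write
$a_n\prec b_n$ if $a_n/b_n\to 0$.

\subsection*{Large deviations}

The level two rate functional is
\begin{equation}
\label{dv}
\ms I_n(\mu) \;:=\; \sup_{u\colon \Xi_n\to(0,\infty)}
\,-\int \frac{\ms L_n u}{u}\, d\mu\;, \quad \mu\in\ms P(\Xi_n)\;,
\end{equation}
and $\ms I_n := +\infty$ on the rest of $\ms P(\Xi)$. For reversible
chains \cite[Theorem 5]{dv75}, with $g=\sqrt{\mu/\pi_n}$,
\begin{equation}
\label{df}
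\ms I_n(\mu) \;=\; -\int g\, \ms L_n g\; d\pi_n \;=\;
\frac 12 \sum_{x,y\in\Xi_n} \pi_n(x)\, R_n(x,y)\,[g(y)-g(x)]^2\;.
\end{equation}
(To see this, pair the terms $(x,y)$ and $(y,x)$ in \eqref{dv} and use
$a+b\ge 2\sqrt{ab}$ for the upper bound; take $u=g+\delta$,
$\delta\downarrow 0$, for the lower bound.)

\subsection*{$\Gamma$-expansion}

Functionals $U_n\colon\ms P(\Xi)\to[0,+\infty]$ are said to
$\Gamma$-converge to $U$ if, for every $\mu$, we have
$\liminf_n U_n(\mu_n)\ge U(\mu)$ for all sequences $\mu_n\to\mu$
(\emph{$\Gamma$-liminf}), and $\limsup_n U_n(\nu_n)\le U(\mu)$ for
some sequence $\nu_n\to\mu$, called a recovery sequence
(\emph{$\Gamma$-limsup}). Set $\theta^{(0)}_n:=1$.

\begin{definition}
\label{def1}
Speeds $\theta^{(p)}_n$ and functionals
$\ms I^{(p)}\colon\ms P(\Xi)\to[0,+\infty]$, $0\le p\le\mf q$, form a
\emph{full $\Gamma$-expansion} of $\ms I_n$ when
\begin{itemize}
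\item[(a)] $\theta^{(p)}_n\prec\theta^{(p+1)}_n$ for $0\le p<\mf q$;
\item[(b)] $\theta^{(p)}_n\ms I_n$ $\Gamma$-converges to
$\ms I^{(p)}$ for $0\le p\le\mf q$;
\item[(c)] $\{\ms I^{(p+1)}<\infty\}=\{\ms I^{(p)}=0\}$ for
$0\le p<\mf q$;
\item[(d)] $\ms I^{(\mf q)}$ vanishes at exactly one measure.
\end{itemize}
\end{definition}

\subsection{Hypotheses}

The first term of the expansion is taken as given.

\begin{itemize}
\item[\bf (H0)] $\ms I_n$ $\Gamma$-converges to a functional
$\ms I^{(0)}$. There are distinct points $x_i\in\Xi$,
$i\in S_1=\{1,\dots,\mf n_1\}$, such that $\{\ms I^{(0)}=0\}$ is the
convex hull of the $\delta_{x_i}$.
\end{itemize}

\subsection*{Metastable structure}

Fix $\mf q\ge 1$. For each $1\le p\le\mf q$, let $\ms V^{p,j}_n$,
$j\in S_p=\{1,\dots,\mf n_p\}$, be disjoint non-empty subsets of
$\Xi_n$, the wells of level $p$. Call $\ms V^{(p)}_n$ their union, and
put $\pi^{p,j}_n:=\pi_n(\,\cdot\,|\,\ms V^{p,j}_n)$.

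The trace of the chain on $\ms V^{(p)}_n$ jumps from $x$ to $y\neq x$
at a rate $R^p_n(x,y)$ equal to $\sum_z R_n(x,z)$ times the
probability that, after leaving $x$, the chain first visits
$\ms V^{(p)}_n$ at $y$. In other words, if
$H:=\inf\{t\ge 0: X^{(n)}_t\in\ms V^{(p)}_n\}$,
\begin{equation}
\label{trace}
R^p_n(x,y)\;=\;\sum_{z\in\Xi_n}R_n(x,z)\,
\mb P_{\! z}\big[X^{(n)}_H=y\big]\;.
\end{equation}
Let $R^p_n(x,\ms A):=\sum_{y\in\ms A}R^p_n(x,y)$. The mean jump rates
are
\begin{equation*}
r^{(p)}_n(j,k)\;:=\;\sum_{x\in\ms V^{p,j}_n}\pi^{p,j}_n(x)\,
R^p_n(x,\ms V^{p,k}_n)\;,\quad j\neq k\in S_p\;.
\end{equation*}

\begin{itemize}
\item[\bf (H1)] There are speeds
$1\prec\theta^{(1)}_n\prec\cdots\prec\theta^{(\mf q)}_n$ for which
$\theta^{(p)}_n\, r^{(p)}_n(j,k)$ has a finite limit $r^{(p)}(j,k)$,
for all $1\le p\le\mf q$ and $j\neq k\in S_p$.
\end{itemize}

Let $\bb X^{(p)}_t$ be the Markov chain on $S_p$ with rates $r^{(p)}$,
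and $\bb L^{(p)}$ its generator. This reduced chain need not be
irreducible.

\begin{itemize}
\item[\bf (H2)] For $1\le p<\mf q$, the closed irreducible classes of
$\bb X^{(p)}_t$ can be listed as $\mf R^{(p)}_m$, $m\in S_{p+1}$, in
such a way that
$\ms V^{p+1,m}_n=\bigcup_{j\in\mf R^{(p)}_m}\ms V^{p,j}_n$.

\item[\bf (H3)] $\bb X^{(\mf q)}_t$ has only one closed irreducible
class, $\mf R^{(\mf q)}_1$. We put $S_{\mf q+1}:=\{1\}$.
\end{itemize}

The next condition ties the wells to the points $x_i$. It is a
weakening of the corresponding ones in \cite{lms}; see Remark
\ref{rm1}.

\begin{itemize}
\item[\bf (H4$'$)] Suppose that, along a subsequence,
$\mu_n\to\mu=\sum_{i\in S_1}\omega_i\,\delta_{x_i}$ and
$\theta^{(1)}_n\ms I_n(\mu_n)$ is bounded. Then
$\mu_n(\ms V^{1,i}_n)\to\omega_i$ along this subsequence, for all
$i\in S_1$.
\end{itemize}

The last one is the Poincar\'e-type inequality. For
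$\ms A\subset\Xi_n$, let
\begin{equation*}
D_n(\ms A,g)\;:=\;\frac{1}{2\,\pi_n(\ms A)}\sum_{x,y\in\ms A}
\pi_n(x)\,R_n(x,y)\,[g(y)-g(x)]^2\;.
\end{equation*}

\begin{itemize}
\item[\bf (H5)] For some $\beta_n\prec\theta^{(1)}_n$, and all
$i\in S_1$, $x\in\ms V^{1,i}_n$, $g\colon\ms V^{1,i}_n\to\bb R$,
\begin{equation*}
\sum_{y\in\ms V^{1,i}_n}\pi^{1,i}_n(y)\,[g(y)-g(x)]^2
\;\le\;\beta_n\,D_n(\ms V^{1,i}_n,g)\;.
\end{equation*}
\end{itemize}

\subsection*{Stationary measures}

Let $M^{(p)}_m$ be the stationary law of $\bb X^{(p)}_t$ carried by
$\mf R^{(p)}_m$. The metastable states are the probability measures
\begin{equation}
\label{states}
\pi^{(1)}_i\;:=\;\delta_{x_i}\;,\qquad
\pi^{(p+1)}_m\;:=\;\sum_{j\in\mf R^{(p)}_m}M^{(p)}_m(j)\,\pi^{(p)}_j
\;,\quad 1\le p\le\mf q\;,\;\; m\in S_{p+1}\;.
\end{equation}
Denote by $\ms K_p$ the convex hull of $\{\pi^{(p)}_j:j\in S_p\}$.
Let $S_{1,i}:=\{i\}$ and
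$S_{p+1,m}:=\bigcup_{j\in\mf R^{(p)}_m}S_{p,j}$. For each $p\le\mf q$,
the sets $S_{p,j}\subset S_1$, $j\in S_p$, are disjoint. Since
$M^{(p)}_m$ is positive on $\mf R^{(p)}_m$, (H2) and \eqref{states}
give
\begin{equation}
\label{supp}
\ms V^{p,j}_n\;=\;\bigcup_{i\in S_{p,j}}\ms V^{1,i}_n\;,\qquad
\operatorname{supp}\pi^{(p)}_j\;=\;\{x_i:i\in S_{p,j}\}\;.
\end{equation}

\subsection{Main result}

For $1\le p\le\mf q$, set $\ms I^{(p)}:=+\infty$ outside $\ms K_p$. A
measure $\mu\in\ms K_p$ equals $\sum_j\omega_j\,\pi^{(p)}_j$ for a
unique $\omega\in\ms P(S_p)$, and we set
\begin{equation}
\label{Ip}
\ms I^{(p)}(\mu)\;:=\;\sup_{\mb h\colon S_p\to(0,\infty)}\,
-\sum_{j\in S_p}\omega_j\,\frac{(\bb L^{(p)}\mb h)(j)}{\mb h(j)}\;\cdot
\end{equation}

\begin{theorem}
\label{mt}
Under {\rm (H0)--(H3)}, {\rm (H4$'$)} and {\rm (H5)}, the speeds
$\theta^{(p)}_n$ and the functionals $\ms I^{(p)}$, $0\le p\le\mf q$,
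form a full $\Gamma$-expansion of $\ms I_n$.
\end{theorem}

\begin{remark}
\label{rm1}
Theorem \ref{mt} contains Theorems 2.7 and 2.11 of \cite{lms}. In
place of (H4$'$), the first assumes (H4a) and (H4b), and the second
assumes (H4a), (H6a) and (H6b), where:
\begin{itemize}
\item[(H4a)] $\pi_n(\ms V^{(1)}_n)\to 1$, and
$\pi^{1,i}_n\to\delta_{x_i}$ for all $i$;
\item[(H4b)] $\ms V^{1,i}_n\supset B_\epsilon(x_i)\cap\Xi_n$ for all
$i$ and $n$, with balls of a fixed radius $\epsilon>0$;
\item[(H6a)] the ratios $\pi_n(\ms V^{p,j}_n)/\pi_n(\ms V^{(p)}_n)$
stay away from $0$;
\item[(H6b)] $\mu_n(\ms V^{1,i}_n)\to\omega_i$ for all $i$ whenever
$\mu_n\in\ms P(\Xi_n)$ tends to $\sum_i\omega_i\,\delta_{x_i}$ and
$\liminf_n\theta^{(p)}_n\ms I_n(\mu_n)<\infty$ for some $p\ge 1$.
\end{itemize}
Each of (H4b) and (H6b) alone implies (H4$'$). Under (H4b), the
portmanteau theorem gives
$\liminf_n\mu_n(\ms V^{1,i}_n)\ge\omega_i$ for every $i$. This forces
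convergence, because $\sum_i\mu_n(\ms V^{1,i}_n)\le 1=\sum_i\omega_i$.
To apply (H6b), complete the subsequence with the terms of a recovery
sequence for $\mu$ given by (H0); these lie in $\ms P(\Xi_n)$ for
large $n$ since $\ms I^{(0)}(\mu)=0$. Hence (H4a) and (H6a) are not
needed.
\end{remark}

\smallskip\noindent{\bf Outline of the proof.}
A measure $\mu$ induces a flow $Q^\mu_n$ between the wells of level
$p$. We show that $\theta^{(p)}_n\ms I_n(\mu)\ge\Phi(Q^\mu_n)$ for a
continuous function $\Phi$ which does not depend on $n$, with equality
if $\sqrt{\mu/\pi_n}$ is constant on each well and harmonic elsewhere.
The measures for which equality holds give the
\emph{$\Gamma$-limsup}. The inequality gives the
\emph{$\Gamma$-liminf}, once (H5) has identified the limit of the
flow.

\smallskip\noindent{\bf Organization of the paper.}
Section \ref{sec2} contains the four lemmas, and Section \ref{sec3}
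the proof of Theorem \ref{mt}.

\section{Rate functional estimates}
\label{sec2}

Fix $1\le p\le\mf q$. By a \emph{flow} we mean a family $Q$ of numbers
$Q(j,k)\ge 0$, $j\neq k\in S_p$. Let
\begin{equation*}
\Phi(Q)\;:=\;\sup_{\mb h\colon S_p\to(0,\infty)}\;\sum_{j\neq k}
Q(j,k)\,\Big(1-\frac{\mb h(k)}{\mb h(j)}\Big)\;.
\end{equation*}
This function is subadditive and positively homogeneous, and
$0\le\Phi(Q)\le|Q|:=\sum_{j\neq k}Q(j,k)$. Definition \eqref{Ip} reads
\begin{equation}
\label{IpPhi}
\ms I^{(p)}\Big(\sum_{j\in S_p}\omega_j\,\pi^{(p)}_j\Big)
\;=\;\Phi(Q^\omega)\;,\quad\text{where}\quad
Q^\omega(j,k)\;:=\;\omega_j\,r^{(p)}(j,k)\;.
\end{equation}

\begin{lemma}
\label{l-cont}
The function $\Phi$ is continuous on the set of flows.
\end{lemma}

\begin{proof}
As a supremum of linear functions, $\Phi$ is lower semicontinuous. Let
$Q_n\to Q$ and $0<t<1$. For large $n$ the entries of $Q_n-tQ$ are
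non-negative, so that $\Phi(Q_n)\le t\,\Phi(Q)+|Q_n-tQ|$. Let
$n\to\infty$ and then $t\uparrow 1$ to get
$\limsup_n\Phi(Q_n)\le\Phi(Q)$.
\end{proof}

\begin{lemma}
\label{l-zero}
We have $\{\ms I^{(p)}<\infty\}=\ms K_p$ and
$\{\ms I^{(p)}=0\}=\ms K_{p+1}$.
\end{lemma}

\begin{proof}
The first identity holds because $\Phi$ is finite. The stationary laws
of $\bb X^{(p)}_t$ are the convex combinations of the $M^{(p)}_m$. By
\eqref{states}, the second identity thus says that $\Phi(Q^\omega)=0$
if and only if $\omega$ is stationary. Now $\Phi(Q^\omega)$ is the
supremum of the smooth concave function
\begin{equation*}
\varphi\;\mapsto\;\sum_{j\neq k}\omega_j\,r^{(p)}(j,k)\,
\big(1-e^{\varphi(k)-\varphi(j)}\big)\;,\quad\varphi\in\bb R^{S_p}\;,
\end{equation*}
which vanishes at $\varphi=0$. The supremum is therefore $0$ exactly
when the differential at $0$, which is
$\varphi\mapsto-\sum_j\omega_j\,(\bb L^{(p)}\varphi)(j)$, vanishes.
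This is the stationarity of $\omega$.
\end{proof}

To $\mu\in\ms P(\Xi_n)$ we attach the flow
\begin{equation*}
Q^\mu_n(j,k)\;:=\;\theta^{(p)}_n\sum_{x\in\ms V^{p,j}_n}\mu(x)\,
R^p_n(x,\ms V^{p,k}_n)\;,
\end{equation*}
and to $\mb h\colon S_p\to(0,\infty)$ its harmonic extension, the
positive function
\begin{equation*}
u_{\mb h}(z)\;:=\;\sum_{k\in S_p}\mb h(k)\,
\mb P_{\! z}\big[X^{(n)}_H\in\ms V^{p,k}_n\big]\;,\quad z\in\Xi_n\;.
\end{equation*}

\begin{lemma}
\label{l-flow}
For all $\mu\in\ms P(\Xi_n)$,
\begin{equation*}
\theta^{(p)}_n\,\ms I_n(\mu)\;\ge\;\Phi(Q^\mu_n)\;.
\end{equation*}
Equality holds if $\mu$ is proportional to $u_{\mb h}^2\,\pi_n$ for
some $\mb h\colon S_p\to(0,\infty)$.
\end{lemma}

\begin{proof}
By the Markov property at the first jump, $\ms L_nu_{\mb h}=0$ outside
$\ms V^{(p)}_n$. For $x\in\ms V^{p,j}_n$ we have
$u_{\mb h}(x)=\mb h(j)$ and, by \eqref{trace},
$(\ms L_nu_{\mb h})(x)=\sum_{k\neq j}R^p_n(x,\ms V^{p,k}_n)\,
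[\mb h(k)-\mb h(j)]$. Hence
\begin{equation}
\label{id}
-\,\theta^{(p)}_n\int\frac{\ms L_nu_{\mb h}}{u_{\mb h}}\,d\mu
\;=\;\sum_{j\neq k}Q^\mu_n(j,k)\,
\Big(1-\frac{\mb h(k)}{\mb h(j)}\Big)\;.
\end{equation}
By \eqref{dv}, the left-hand side is at most
$\theta^{(p)}_n\ms I_n(\mu)$, and the supremum over $\mb h$ yields the
inequality. If $\mu$ is proportional to $u_{\mb h}^2\,\pi_n$, the
left-hand side of \eqref{id} equals $\theta^{(p)}_n\ms I_n(\mu)$ by
\eqref{df}, while the right-hand side is at most $\Phi(Q^\mu_n)$.
\end{proof}

\begin{lemma}
\label{l-flat}
Under {\rm (H5)}, for all $\mu\in\ms P(\Xi_n)$, $i\in S_1$ and
$x\in\ms V^{1,i}_n$,
\begin{equation*}
\bigg|\,\sqrt{\frac{\mu(x)}{\pi^{1,i}_n(x)}}
\,-\,\sqrt{\mu(\ms V^{1,i}_n)}\,\bigg|
\;\le\;\sqrt{\beta_n\,\ms I_n(\mu)}\;.
\end{equation*}
\end{lemma}

\begin{proof}
Let $g=\sqrt{\mu/\pi^{1,i}_n}$ on $\ms V^{1,i}_n$, and let
$\|\cdot\|$ be the norm of $L^2(\pi^{1,i}_n)$. The left-hand side is
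$|\,g(x)-\|g\|\,|$, which is at most $\|g-g(x)\|$ by the triangle
inequality. By (H5), $\|g-g(x)\|^2\le\beta_nD_n(\ms V^{1,i}_n,g)$.
Finally, $D_n(\ms V^{1,i}_n,g)\le\ms I_n(\mu)$, as it is the part of
the sum \eqref{df} in which both points belong to $\ms V^{1,i}_n$.
\end{proof}

\section{Proof of Theorem \ref{mt}}
\label{sec3}

Condition (a) of Definition \ref{def1} is part of (H1). By (H0) and
Lemma \ref{l-zero}, $\{\ms I^{(p)}=0\}=\ms K_{p+1}$ for
$0\le p\le\mf q$. This set is $\{\ms I^{(p+1)}<\infty\}$ if $p<\mf q$,
and a singleton if $p=\mf q$, by (H3). This proves (c) and (d).

We prove (b) by induction, the case $p=0$ being (H0). Let
$1\le p\le\mf q$, and suppose that $\theta^{(p-1)}_n\ms I_n$
$\Gamma$-converges to $\ms I^{(p-1)}$.

\smallskip\noindent\emph{Sequences of bounded energy.}
Suppose that, along a subsequence, $\mu_n\to\mu$ and
$\theta^{(p)}_n\ms I_n(\mu_n)$ is bounded. Then
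$\theta^{(p-1)}_n\ms I_n(\mu_n)\to 0$ along this subsequence. Setting
$\mu_n=\mu$ for the other values of $n$, we get
$\ms I^{(p-1)}(\mu)=0$ from the induction hypothesis. Thus
$\mu\in\ms K_p$. By (H4$'$) and \eqref{supp}, there is
$\alpha\in\ms P(S_p)$ such that, along the subsequence,
\begin{equation}
\label{mass}
\mu=\sum_{j\in S_p}\alpha_j\,\pi^{(p)}_j\;,\qquad
\mu_n(\ms V^{1,i}_n)\to\alpha_j\,\pi^{(p)}_j(x_i)\;,\qquad
\mu_n(\ms V^{p,j}_n)\to\alpha_j
\end{equation}
for all $j\in S_p$ and $i\in S_{p,j}$.

\smallskip\noindent\emph{$\Gamma$-limsup.}
Only measures $\mu=\sum_j\omega_j\,\pi^{(p)}_j$ in $\ms K_p$ need to
be considered. Define
\begin{equation*}
\mb h_n(j)\;:=\;\sqrt{\frac{\omega_j+1/n}{\pi_n(\ms V^{p,j}_n)}}\;,
\qquad
\nu_n\;:=\;\frac{1}{Z_n}\,u_{\mb h_n}^2\,\pi_n\;,
\end{equation*}
with $Z_n$ chosen so that $\nu_n$ has mass one. Then
\begin{equation}
\label{nu}
Z_n\,\nu_n\;=\;(\omega_j+1/n)\,\pi^{p,j}_n
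\quad\text{on }\ms V^{p,j}_n\;.
\end{equation}
Summing over all wells shows that $Z_n\ge 1$. By \eqref{nu} and (H1),
$Z_nQ^{\nu_n}_n\to Q^\omega$. Therefore, by the case of equality in
Lemma \ref{l-flow}, Lemma \ref{l-cont} and \eqref{IpPhi},
\begin{equation*}
\theta^{(p)}_n\,\ms I_n(\nu_n)\;=\;\Phi(Q^{\nu_n}_n)
\;\le\;\Phi(Z_nQ^{\nu_n}_n)\;\longrightarrow\;\Phi(Q^\omega)
\;=\;\ms I^{(p)}(\mu)\;.
\end{equation*}

It remains to see that $\nu_n\to\mu$. We have just bounded
$\theta^{(p)}_n\ms I_n(\nu_n)$, so \eqref{mass} applies to any
convergent subsequence of $\nu_n$. Its limit is
$\sum_j\alpha_j\,\pi^{(p)}_j$, where, by \eqref{nu},
$\alpha_j=\lim\,(\omega_j+1/n)/Z_n$. Since $\alpha$ and $\omega$ both
have mass one, $Z_n\to 1$ along the subsequence and $\alpha=\omega$.
As $\ms P(\Xi)$ is compact, $\nu_n\to\mu$.

We record a consequence. Take $\mu=\pi^{(p)}_j$ in this construction.
By \eqref{nu} and \eqref{mass},
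\begin{equation}
\label{ratio}
\pi^{p,j}_n(\ms V^{1,i}_n)
\;=\;\frac{\nu_n(\ms V^{1,i}_n)}{\nu_n(\ms V^{p,j}_n)}
\;\longrightarrow\;\pi^{(p)}_j(x_i)\;>\;0\;,\quad i\in S_{p,j}\;.
\end{equation}

\smallskip\noindent\emph{$\Gamma$-liminf.}
Let $\mu_n\to\mu$. We may assume that
$\liminf_n\theta^{(p)}_n\ms I_n(\mu_n)$ is finite, and pass to a
subsequence along which $\theta^{(p)}_n\ms I_n(\mu_n)$ is bounded and
tends to this value. Then \eqref{mass} holds, and
$\beta_n\ms I_n(\mu_n)\to 0$. For $i\in S_{p,j}$, Lemma \ref{l-flat}
shows that $\mu_n/\pi^{1,i}_n\to\alpha_j\,\pi^{(p)}_j(x_i)$ uniformly
on $\ms V^{1,i}_n$. On this set,
$\pi^{p,j}_n=\pi^{p,j}_n(\ms V^{1,i}_n)\,\pi^{1,i}_n$. Dividing by
\eqref{ratio}, we obtain
\begin{equation*}
\varepsilon_n\;:=\;\max_{j\in S_p}\,\max_{x\in\ms V^{p,j}_n}
\bigg|\,\frac{\mu_n(x)}{\pi^{p,j}_n(x)}-\alpha_j\,\bigg|
\;\longrightarrow\;0\;.
\end{equation*}
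By its definition, $Q^{\mu_n}_n(j,k)$ lies between the two numbers
$(\alpha_j\pm\varepsilon_n)\,\theta^{(p)}_n\,r^{(p)}_n(j,k)$. Hence
$Q^{\mu_n}_n\to Q^\alpha$ by (H1), and Lemmas \ref{l-flow} and
\ref{l-cont} give
\begin{equation*}
\theta^{(p)}_n\,\ms I_n(\mu_n)\;\ge\;\Phi(Q^{\mu_n}_n)
\;\longrightarrow\;\Phi(Q^\alpha)\;=\;\ms I^{(p)}(\mu)\;.
\end{equation*}
This closes the induction and proves the theorem. \qed

\begin{remark}
\label{rm2}
Condition (H4a) is in fact a consequence of the hypotheses of Theorem
\ref{mt}. Since $\ms I_n(\pi_n)=0$, \eqref{mass} applies to every
convergent subsequence of $\pi_n$, so that $\pi_n(\ms V^{(p)}_n)\to1$.
Moreover, the recovery sequence $\nu_n$ of $\pi^{(p)}_j$ satisfies
$\nu_n(\ms V^{p,j}_n)\to1$ and
$\nu_n(\,\cdot\,|\,\ms V^{p,j}_n)=\pi^{p,j}_n$, so that
$\pi^{p,j}_n\to\pi^{(p)}_j$. The case $p=1$ is (H4a).
\end{remark}

\end{document}
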